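\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, geometry, enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{ques}{Question}

\newcommand{\Sth}{\mathbb{S}^3}
\newcommand{\Stw}{\mathbb{S}^2}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}

\title[Fully augmented links and their complements]{Fully augmented links are determined by their complements up to twisting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that two fully augmented links have homeomorphic complements if and only if, up to isotopy, they differ only in the handedness of their half-twists. This removes the flatness hypothesis from a theorem of Millichap and Trapp. We also prove that two fully augmented diagrams represent the same link exactly when they are related by flypes. These results classify fully augmented links and their complements. In particular, such a link is determined by its complement, among all fully augmented links, precisely when it is flat.
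\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Isotopic links in $\Sth$ have homeomorphic complements. For knots, the Gordon--Luecke Theorem \cite{GL} gives a converse, up to mirror image. For links there is no converse: Whitehead \cite{Wh} observed that twisting along an unknotted component preserves the complement and may change the link. Mangum and Stanford \cite{MS} asked for sets of links within which the complement does determine the link, and showed that the homologically trivial Brunnian links form such a set.

Millichap and Trapp found a second such set among the \textbf{fully augmented links} (FALs). An FAL is built from a link diagram by encircling each twist region with an unknot, called a crossing circle, and deleting all full twists. At most one half-twist remains at each crossing circle, and the FAL is \textbf{flat} if none remains. As in their work, all FALs here are hyperbolic. They proved that flat FALs with homeomorphic complements are isotopic \cite[Theorem 1.1]{MT1}. They also pointed out that this statement fails for general FALs. A full twist along a crossing circle reverses the handedness of its half-twist, and this can change the link. Their example leaves the following question.

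\begin{ques}
Which FALs have homeomorphic complements? Is twisting along crossing circles the only source of such pairs?
\end{ques}

The only earlier result we know of in this direction is due to Zevenbergen \cite{Ze}, who showed that fully augmented pretzel links are determined by their complements among all FALs. Our main theorem answers the question for every FAL.

\begin{thm}\label{thm:main}
Let $\A$ and $\A'$ be FALs. Then $\Sth\setminus\A$ is homeomorphic to $\Sth\setminus\A'$ if and only if $\A'$ is isotopic to a link obtained from $\A$ by reversing some (possibly none) of its half-twists.
\end{thm}

When both links are flat this is the theorem of Millichap and Trapp. We do not use their theorem, so we also obtain a new proof of it.

Theorem \ref{thm:main} does not say which reversals change the link, or how to recognize two diagrams of the same FAL. The next theorem settles both points, with any number of half-twists allowed at each crossing circle. A diagram is recorded by a \textbf{weighted crushtacean} $(\Gamma,t)$. This is a planar cubic graph $\Gamma$ with one painted edge for each crossing circle, together with the signed number $t$ of half-twists there. We write $\A(\Gamma,t)$ for the link. A \textbf{flype} slides a crossing circle and its half-twists across an adjacent tangle. See Section \ref{sec:FALs} for the definitions.

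\begin{thm}\label{thm:flype}
Let $(\Gamma,t)$ and $(\Gamma',t')$ be weighted crushtaceans.
\begin{enumerate}[label=(\alph*)]
\item The links $\A(\Gamma,t)$ and $\A(\Gamma',t')$ are isotopic if and only if $(\Gamma,t)$ and $(\Gamma',t')$ are flype equivalent.
\item Their complements are homeomorphic if and only if $(\Gamma,t)$ and $(\Gamma',t')$ become flype equivalent after changing weights by even integers.
\end{enumerate}
\end{thm}

Part (a) is an analogue for FALs of the flyping theorem of Menasco and Thistlethwaite \cite{MeTh}. It was known for flat FALs that have a unique reflection surface and no belted sum decomposition; these admit no flypes, and their crushtaceans are unique \cite[Section 3]{MT2}. Theorem \ref{thm:flype} lets us count the FALs with a given complement.

\begin{cor}\label{cor:count}
Let $\A$ be an FAL with $k$ half-twists. Up to isotopy, there are at least $k+1$ and at most $2^k$ FALs whose complement is homeomorphic to $\Sth\setminus\A$. The upper bound is attained for every $k\ge3$. Among all FALs, $\A$ is determined by its complement if and only if $k=0$, and is determined up to mirror image if and only if $k\le 1$.
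\end{cor}

The proofs describe the isometries between FAL complements. Each such complement has a reflection surface, which comes from the projection plane. The exceptions in the next theorem involve the links $P_n$ and $O_n$ and the signature links of \cite{MT1}. We recall these in Sections \ref{sec:MRS} and \ref{sec:sig}.

\begin{thm}\label{thm:isom}
Let $\A$ and $\A'$ be FALs, each with at least three crossing circles. Every isometry between their complements takes reflection surface to reflection surface and crossing circles to crossing circles, unless
\begin{itemize}
\item both links are flat signature links, or
\item both links are $P_n$ with $n\ge3$, both are $O_n$ with $n\geq 2$, or both are obtained from $O_n$, $n\ge2$, by adding a half-twist at its belt.
\end{itemize}
\end{thm}

Thus allowing half-twists adds just one family to the exceptions found in \cite{MT1}. The plan of treating multiple reflection surfaces first, and changes of type second, comes from that paper. The description of thrice-punctured spheres, and their relation to $3$-edge cuts and flypes, comes from Morgan--Ransom--Spyropoulos--Trapp--Ziegler \cite{MRSTZ}. The cusp analysis in \cite{MT1} needs rectangular cusps, which half-twists destroy, and we replace it with two other arguments. First, a second reflection acts as a mirror symmetry of the crushtacean that preserves every painted edge, and very few graphs have such a symmetry. Second, the punctures of certain thrice-punctured spheres satisfy linear relations modulo $2$, and these relations control changes of type.

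The paper is organized as follows. Section \ref{sec:FALs} reviews the geometry of FAL complements and proves the facts we need about cusps and thrice-punctured spheres. Section \ref{sec:MRS} treats multiple reflection surfaces. Sections \ref{sec:transition} and \ref{sec:sig} treat a common reflection surface, first with the same crossing circles and then with different ones. In Section \ref{sec:proofs} we prove the results above and apply them to highly twisted links.

\section{Totally geodesic surfaces and cusps in FALs}\label{sec:FALs}

Links are unoriented and unordered. We use the same symbol for a component of a link and for the corresponding cusp.

\subsection{Crushtaceans and flypes}

\begin{df}
A \textbf{painted crushtacean} is a simple, $3$-connected, cubic graph $\Gamma\subset\Stw$ with a perfect matching, whose edges are called \textbf{painted}. A \textbf{weighted crushtacean} $(\Gamma,t)$ also has an integer $t(e)$ for each painted edge $e$. An \textbf{isomorphism} is a homeomorphism of $\Stw$, of either orientation, that preserves all of this data.
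\end{df}

The dual of $\Gamma$ is a simple triangulation of $\Stw$, and the $3$-edge cuts of $\Gamma$ are dual to its $3$-cycles. Hence two faces of $\Gamma$ share at most one edge, and two $3$-edge cuts that share two edges are equal. A $3$-edge cut is \textbf{trivial} if one of its sides is a single vertex.

To build $\A(\Gamma,t)$, replace each painted edge $e$ by two parallel strands, each connecting the two unpainted edges on its side of $e$. Put $t(e)$ half-twists in these strands, right-handed if $t(e)>0$, and encircle them with a \textbf{crossing circle}. The other components are \textbf{knot circles}. We label each edge of $\Gamma$ by the corresponding component. So the painted edges are labelled bijectively by the crossing circles, and the unpainted edges are labelled by knot circles. A crossing circle is \textbf{even} or \textbf{odd} according to its weight.

The FALs are exactly the links $\A(\Gamma,t)$ with $|t|\le1$, and the flat ones are those with $t=0$; see \cite[Lemmas 2.3 and 2.4]{Pu} and \cite[Section 7]{CDW}. Twisting along crossing circles shows that $M(\Gamma,t)=\Sth\setminus\A(\Gamma,t)$ depends only on $\Gamma$ and the parities of the weights. The mirror image of $\A(\Gamma,t)$ is $\A(\Gamma,-t)$. Isomorphic weighted crushtaceans give isotopic links, because turning a diagram over reflects $\Gamma$ and preserves the handedness of every twist.

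\begin{df}\label{df:flype}
Let $\{e,e_1,e_2\}$ be a nontrivial $3$-edge cut in which only $e=uv$ is painted. Delete $e$, $u$ and $v$, and cut $e_1$ and $e_2$ in half. Two pieces remain. Splice the two loose ends from $u$ to the two from $v$ in the way that the strands of the link run through $e$. Attach the halves of $e_1$ and $e_2$ in one piece to a new vertex $u^*$, and those in the other piece to a new vertex $v^*$. Join $u^*$ to $v^*$ by a painted edge of weight $t(e)$. If $t(e)$ is odd, turn one piece over so that the result is planar. This operation is a \textbf{flype}. Weighted crushtaceans are \textbf{flype equivalent} if they are related by flypes and isomorphisms.
\end{df}

A flype splits $\Gamma$ into two $3$-connected cubic graphs and sums them again at different vertices, so the result is again a weighted crushtacean. Its effect on $\Gamma$ depends only on the parity of $t(e)$. On the link it is an isotopy, which slides the crossing circle across one piece while rotating that piece through the angle $t(e)\pi$. This proves the ``if'' directions of Theorem \ref{thm:flype}.

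\subsection{Polyhedra and cusps}

The following decomposition is due to Agol and Thurston \cite[Appendix]{La}; see also \cite[Section 2]{Pu} and \cite[Section 2]{FP}.

\begin{prop}\label{prop:poly}
The manifold $M=M(\Gamma,t)$ is hyperbolic. It is the union of two mirror-image copies $P_\pm$ of a right-angled ideal polyhedron $P$ whose faces are checkerboard colored, with the following properties.
\begin{itemize}
\item The white faces, shaded faces and ideal vertices of $P$ correspond to the faces, vertices and edges of $\Gamma$, respecting incidence. Shaded faces are triangles.
\item Each white face of $P_+$ is glued to the corresponding face of $P_-$.
\item The shaded faces at the ends of a painted edge $e$ are paired by an isometry fixing the ideal vertex $e$. If $t(e)$ is even, the pairing respects the two white faces at $e$ and glues $P_\pm$ to $P_\pm$. If $t(e)$ is odd, it exchanges these white faces and glues $P_\pm$ to $P_\mp$.
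\end{itemize}
\end{prop}

We call such a decomposition an \textbf{FAL structure} on $M$. It records $\Gamma$ and the parities of the weights. Exchanging $P_+$ and $P_-$ gives an orientation-reversing isometric involution $\iota$ that preserves every cusp. Its fixed set, the union of the white faces, is the \textbf{reflection surface} $R$. The shaded faces form disjoint totally geodesic thrice-punctured spheres, the \textbf{crossing disks} $D_C$, one for each crossing circle $C$. The punctures of $D_C$ are the labels of the three edges at either end of the painted edge $C$. By Mostow--Prasad rigidity, a homeomorphism between two FAL complements gives two FAL structures on one hyperbolic manifold. We mark the objects of the second structure with primes.

Each cusp torus $T$ is tiled by Euclidean rectangles, two for each ideal vertex of $P$ in that cusp. The surface $R$ meets $T$ in parallel closed geodesics, of slope $\rho$ say. The crossing disks meet $T$ in closed geodesics of the perpendicular slope $\delta$, and each of these runs along two rectangles. Let $\mu,\lambda$ be the standard meridian and longitude in $\Sth$, oriented in the usual way; the pair is defined up to a common sign.

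We will use two homeomorphisms that respect FAL structures. Reflection in the projection sphere takes $\A(\Gamma,t)$ to $\A(\Gamma,-t)$ and negates all slopes. A right-handed full twist along $D_C$ raises $t(C)$ by $2$. By \cite[Section 9.H]{Ro}, it sends $p\mu+q\lambda$ to $p\mu+(q+p)\lambda$ on $C$, and sends $\lambda+f\mu$ to $\lambda+(f+\operatorname{lk}(J,C)^2)\mu$ on any other component $J$.

\begin{lem}\label{lem:cusp}
On a crossing circle $C$, we have $\delta=\lambda$, and $\rho$ is the slope of $2\mu+t(C)\lambda$. On a knot circle, $\delta=\mu$ and $\rho=\lambda+f\mu$ for some integer $f$. In particular, $\rho$ and $\delta$ meet twice on odd crossing circles and once on all other cusps.
\end{lem}

\begin{proof}
The claims about $\delta$ are clear. On $C$, the gluing rule shows that $\rho$ meets $\delta$ once if $C$ is even and twice if $C$ is odd. So $\rho$ is the slope of $2\mu+q\lambda$ for some integer $q$. Reflect the link, and then restore its weights by full twists. This replaces $q$ by $-q+2t(C)$, so $q=t(C)$.

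A closed curve in a link diagram passes through an even number of crossings, if self-crossings are counted twice. So a knot circle passes through odd crossing circles an even number of times. A strip of rectangles that follows the knot circle once therefore closes up, and $\rho$ meets $\mu$ once.
\end{proof}

Regard $\mu$ and $\lambda$ as vectors in the Euclidean plane covering $T$, and for each component $J$ set
\[
s(J)=-\frac{2\langle\mu,\lambda\rangle}{|\lambda|^2}.
\]
This number is preserved by isotopies of the link. Since $\rho$ is perpendicular to $\delta$, Lemma \ref{lem:cusp} gives
\begin{equation}\label{eq:s}
s(C)=t(C)\quad\text{for every crossing circle }C.
\end{equation}

\subsection{Thrice-punctured spheres}

All thrice-punctured spheres below are embedded and totally geodesic. Such a surface has area $2\pi$ and exactly six simple geodesics, none of them closed. Three are \textbf{non-separating} and join distinct punctures. The other three are \textbf{separating}; each has both ends at one puncture and crosses one non-separating geodesic orthogonally. The surface has four orientation-reversing isometric involutions. One fixes the three non-separating geodesics and commutes with every isometry. Each of the others fixes one separating geodesic and exchanges the two punctures that it separates.

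An \textbf{$N$-disk} is a thrice-punctured sphere that meets $R$ orthogonally in its three non-separating geodesics. Crossing disks are $N$-disks, and the notion depends only on $R$. The next lemma is contained in \cite{MRSTZ} and \cite[Lemma 5.2]{MT1}; we include the short proof.

\begin{lem}\label{lem:Ndisk}
An $N$-disk $S$ is either a crossing disk or the double of an ideal triangle that cuts across $P$, orthogonally to three white faces. In both cases the punctures of $S$ are the labels of a $3$-edge cut of $\Gamma$. In the second case the cut is nontrivial and consists of the vertices of the triangle.
\end{lem}

\begin{proof}
If two distinct $N$-disks met, they would cross along a geodesic running out a cusp. This is impossible, since both meet the cusp torus in curves of slope $\delta$. So if $S$ is not a crossing disk, then $S\setminus R$ consists of two ideal triangles in the interiors of $P_\pm$, exchanged by $\iota$. The sides of such a triangle lie in three white faces that are pairwise tangent at its vertices. These faces form a $3$-cycle in the dual of $\Gamma$. The cut is nontrivial because the triangle is not a shaded face.
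\end{proof}

Let $\pi(S)$ be the sum of the three punctures of $S$ in the $\mathbb{Z}/2$-vector space with basis the cusps of $M$.

\begin{lem}\label{lem:parity}
An $N$-disk $S$ has either one or three punctures on crossing circles. If it has three, they lie on distinct crossing circles. Moreover,
\[
\pi(S)=\sum_{C}\pi(D_C),
\]
where $C$ runs over the crossing circles that puncture $S$.
\end{lem}

\begin{proof}
Let $U$ be the set of vertices on one side of the cut given by Lemma \ref{lem:Ndisk}. Since $\Gamma$ is cubic, $|U|$ is odd, so an odd number of painted edges leave $U$. Distinct painted edges have distinct labels. Now add the labels of the three edges at each vertex of $U$. Edges inside $U$ are counted twice, so the total is $\pi(S)$. On the other hand, each end of the painted edge $C$ contributes $\pi(D_C)$, and these contributions cancel unless $C$ belongs to the cut.
\end{proof}

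The last lemma of this section follows from the classification of thrice-punctured spheres in \cite{MRSTZ}. Again we give a direct proof.

\begin{lem}\label{lem:invariant}
If there are at least three crossing circles, then $\iota(S)=S$ for every thrice-punctured sphere $S\subset M$.
\end{lem}

\begin{proof}
Suppose $\iota(S)\ne S$. Then $S$ is not contained in $R$ and is nowhere orthogonal to $R$. The separating geodesics of a crossing disk cross $R$ orthogonally, so $S$ meets the crossing disks only along edges of $P_\pm$. Hence the components of $S\setminus R$ are ideal polygons in $P_\pm$, with sides in white faces. Consecutive sides lie in distinct white faces, which are tangent at the common vertex. By area, there are two triangles or one quadrilateral. The circle through the three points of tangency of three mutually tangent circles is orthogonal to all three. So a triangle would be orthogonal to $R$, and $S\setminus R$ must be a single quadrilateral $Q$.

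The sides of $Q$ are glued in adjacent pairs to form $S$. So there are two opposite vertices of $Q$, each of which accounts for a whole puncture. At such a puncture, $S$ meets the cusp torus in a closed geodesic that crosses a single rectangle from one white side to the other. This geodesic does not have slope $\delta$, so it meets a crossing disk. It can do so only at its endpoints, which are therefore corners of the rectangle. It follows that all four sides of $Q$ are edges of $P$.

Let $F_1,\dots,F_4$ be the white faces containing these sides, in cyclic order. The shaded face along the $i$th side is adjacent to $F_{i-1}$, $F_i$ and $F_{i+1}$. So every three of the $F_i$ span a triangle of the dual triangulation, which must be a tetrahedron. Then $\Gamma$ has only two painted edges, a contradiction.
\end{proof}

\section{FAL complements with multiple reflection surfaces}\label{sec:MRS}

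Lemma \ref{lem:invariant} does not apply to links with two crossing circles, so we first classify these by their cusp shapes. We then determine when two FAL structures on any other complement can have different reflection surfaces.

\subsection{Two crossing circles}

\begin{prop}\label{prop:two}
Suppose $\Gamma$ has two painted edges and $M(\Gamma,t)$ is homeomorphic to $M(\Gamma',t')$. Then $(\Gamma,t)$ and $(\Gamma',t')$ are isomorphic after changing weights by even integers. If the links are isotopic, then $(\Gamma,t)$ and $(\Gamma',t')$ are isomorphic.
\end{prop}

\begin{proof}
Here $\Gamma=K_4$ and $P$ is a regular ideal octahedron, of volume $v_8$. An FAL complement with $c$ crossing circles has volume at least $2(c-1)v_8$ \cite[Proposition 3.6]{Pu}, so $\Gamma'=K_4$ as well. A weighted $K_4$ is determined by the unordered pair $t_1,t_2$ of its weights.

Scale the cusp tori so that they are tiled by unit squares. An even crossing circle has a $1\times2$ rectangular cusp. An odd one has the square lattice spanned by $(0,2)$ and $(1,1)$. If some weight is even, there is one knot circle, with a $4\times2$ rectangular cusp. If both weights are odd, there are two knot circles, each with a $2\times 2$ square cusp. So $M$ has $0$, $1$ or $4$ square cusps according as $0$, $1$ or $2$ weights are odd. This proves the first statement.

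For the second, set $a(J)=2\operatorname{Area}(T)/|\lambda|^2$, and let $\Sigma$ be the multiset of values $s(J)$ over the components with $a(J)=1$. This is an isotopy invariant, and we show that it determines the weights. The crossing circles have $a=1$, so they contribute $t_1$ and $t_2$ by \eqref{eq:s}. On a knot circle write $\lambda=\rho-f\mu$, where $|\mu|=2$.

If there is one knot circle, it has $a=4/(4+f^2)$. It contributes only if $f=0$, and then it contributes $0$. So the nonzero elements of $\Sigma$ are the nonzero weights.

If there are two knot circles, each has $a=2/(1+f^2)$ and $s=2f/(1+f^2)$. Each links both crossing circles once. Reflecting and then restoring the weights by full twists replaces $f$ by $-f+t_1+t_2$, so $f=(t_1+t_2)/2$. Hence $\Sigma=\{t_1,t_2\}$ unless $f=\pm1$. In that case $\Sigma=\{t_1,t_2,f,f\}$, and the sum of $\Sigma$ is $4f$. Either way $\Sigma$ determines $t_1$ and $t_2$.
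\end{proof}

\subsection{At least three crossing circles}

Draw a cycle with $n\geq3$ vertices in the open upper hemisphere of $\Stw$, add its mirror image, and join each vertex to its mirror image by a painted edge, called a \textbf{rung}. This gives the prism $\Pi_n$. Next, for $n\ge 2$, perform the same construction with a cycle that has $n$ vertices in the open hemisphere and one edge on the equator. Paint that edge too, and call it the \textbf{belt}. This gives a painted crushtacean $\Omega_n$. The links $\A(\Pi_n,0)$ and $\A(\Omega_n,0)$ are the links $P_n$ and $O_n$ of \cite{MT1}. If all rungs are even, then $\A(\Pi_n,t)$ has $2n$ components and $\A(\Omega_n,t)$ has $2n+1$, whatever the weight of the belt.

\begin{thm}\label{thm:MRS}
Suppose $M$ has two FAL structures, each with at least three crossing circles, and $R\ne R'$. Then both crushtaceans are $\Pi_n$, or both are $\Omega_n$, for the same $n$. All rungs are even, and the belts, if present, have the same parity. Moreover, the crossing disk of each rung lies in the reflection surface of the other structure, and $\delta=\delta'$ on the cusp of each belt.
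\end{thm}

\begin{proof}
Let $D'$ be the crossing disk of a crossing circle $C'$ of the second structure. By Lemma \ref{lem:invariant}, $\iota$ preserves $D'$. It has a fixed point there, since $\chi(D')$ is odd. So either $D'\subset R$, or $D'$ is orthogonal to $R$ and $\iota$ reverses its orientation. An isometry of $M$ is determined by its restriction to $D'$ and its effect on the orientation of $M$. As $\iota\neq\iota'$, the two involutions differ on $D'$. This leaves two possibilities:
\begin{enumerate}[label=(\Roman*)]
\item $D'\subset R$, or
\item $\iota$ acts on $D'$ as the reflection in a separating geodesic.
\end{enumerate}
In case (II) the geodesic has its ends on $C'$, because $\iota$ preserves every cusp and $C'$ punctures $D'$ only once. We say that the painted edge $C'$ has type I or type II accordingly.

In both cases $\iota$ and $\iota'$ commute on $D'$, so they commute on $M$. Thus $\iota$ descends to $M/\iota'$, which is $P'$ with its shaded faces paired. Since $\iota$ preserves every crossing disk of the second structure, it induces an isometry $\sigma$ of $P'$. At an edge of type I, $\sigma$ exchanges the two shaded faces by their pairing map. At an edge of type II, $\sigma$ preserves each of the two shaded faces and exchanges its two unpainted ideal vertices. So $\sigma$ is not the identity, and it fixes every painted ideal vertex. There are at least three of these, so $\sigma$ is the reflection in a hyperbolic plane.

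We may therefore draw $\Gamma'$ so that $\sigma$ acts as the reflection in the equator of $\Stw$. Edges of type II lie on the equator. Edges of type I cross it, and $\sigma$ preserves the two faces adjacent to such an edge. Since $\sigma$ gives the pairing map there, edges of type I are even.

No unpainted edge is invariant under $\sigma$. Indeed, a fixed vertex is an end of an edge of type II, and $\sigma$ exchanges the two unpainted edges there. Any other vertex is already joined to its image by a painted edge, and $\Gamma'$ is simple. So the interior of every unpainted edge misses the equator.

Let $\Gamma^+$ be the union of the edges of type II and the unpainted edges in the upper hemisphere. Each of its vertices has degree two. The part of $\Gamma'$ in the closed upper hemisphere is connected, being the quotient $\Gamma'/\sigma$. It consists of $\Gamma^+$ and a pendant half of each edge of type I. Hence $\Gamma^+$ is a single cycle. The pendant half-edges all run to the equator, so the side of $\Gamma^+$ away from the lower hemisphere is a face $F$. The faces $F$ and $\sigma(F)$ share every edge of type II, so there is at most one such edge. Thus $\Gamma'$ is $\Pi_n$ or $\Omega_n$, with rungs of type I and belt of type II.

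The same holds for $\Gamma$ by symmetry, and the number of cusps shows that the two graphs agree. On the cusp of the belt of $\Gamma'$, the crossing disk is orthogonal to $R$, so $\delta'=\delta$ and $\rho'=\rho$. If this belt is odd, then Lemma \ref{lem:cusp} shows that its cusp is an odd crossing circle of the first structure, which can only be the belt of $\Gamma$. By symmetry the belts have the same parity.
\end{proof}

\section{Transition to a common reflection surface}\label{sec:transition}

From now on we compare FAL structures with $R=R'$. Such structures have the same $N$-disks and the same slopes $\rho$ and $\delta$. We first show that different choices of crossing disks account exactly for flypes.

\begin{lem}\label{lem:exchange}
Let $S\neq D_C$ be an $N$-disk whose only crossing circle puncture is $C$. Replacing $D_C$ by $S$ gives an FAL structure with the same reflection surface and crossing circles. Its crushtacean is obtained from $\Gamma$ by a flype at $C$, which preserves the labels of the painted edges.
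\end{lem}

\begin{proof}
By Lemma \ref{lem:Ndisk}, $S$ is the double of a triangle whose vertices form a nontrivial cut $\{e,e_1,e_2\}$. Here $e=uv$ is labelled $C$, and $e_1,e_2$ are unpainted. The triangle cuts $P$ into two right-angled ideal polyhedra, one containing the shaded face $u$ and the other containing $v$. Glue them along $u$ and $v$ by the pairing map, after replacing one by its mirror image if $C$ is odd. The adjacent white faces are orthogonal to $u$ and $v$, so they merge in pairs. The result is a right-angled ideal polyhedron $P^*$.

Cutting $M$ along $R$, $S$ and the crossing disks other than $D_C$ gives two copies of $P^*$. In $P^*$, the unpainted ideal vertices of $u$ have been identified with those of $v$. The two sides of the triangle have become shaded faces $u^*$ and $v^*$, which are paired and share an ideal vertex labelled $C$. Each of $e_1$ and $e_2$ has split into a vertex of $u^*$ and a vertex of $v^*$. This is the operation of Definition \ref{df:flype}. All parities are unchanged, since Lemma \ref{lem:cusp} reads them from $\rho$ and $\delta$.
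\end{proof}

\begin{prop}\label{prop:same}
Suppose two FAL structures on $M$ have the same reflection surface and the same crossing circles. Then each crossing circle has the same parity in both. Moreover, $\Gamma$ and $\Gamma'$ are related by flypes and an isomorphism that preserve the labels of the painted edges.
\end{prop}

\begin{proof}
The parities agree by Lemma \ref{lem:cusp}. Each $D'_C$ is an $N$-disk whose only crossing circle puncture is $C$. Using Lemma \ref{lem:exchange}, replace $D_C$ by $D'_C$ for one $C$ at a time. At the end the two structures have the same polyhedra, and so the same crushtacean.
\end{proof}

\section{Signature links and changes of type}\label{sec:sig}

It remains to consider structures that share a reflection surface and have different crossing circles. We show that this cannot happen in the presence of an odd crossing circle.

Following \cite[Definition 5.1]{MT1}, we call a flat FAL a \textbf{signature link} if it has a diagram of the following form. The knot circles $w,y_1,\dots,y_n$ bound disjoint disks in the projection sphere. Exactly one crossing circle $x_i$ joins $w$ to $y_i$ for each $i$. Every other crossing circle joins two distinct $y_i$.

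\begin{thm}\label{thm:sig}
Suppose two FAL structures on $M$ have the same reflection surface and different sets of crossing circles. Then all crossing circles of both structures are even. The weighted crushtaceans $(\Gamma,0)$ and $(\Gamma',0)$ are flype equivalent, and they represent a signature link.
\end{thm}

\begin{proof}
Let $\C$ and $\C'$ be the two sets of crossing circles. Put $X=\C\setminus\C'$, $Y=\C'\setminus\C$ and $Z=\C\cap\C'$, and let $W$ be the set of remaining cusps. Lemma \ref{lem:parity} applies to every $N$-disk in both structures.

\smallskip
\textbf{Step 1: The crossing disks.} Let $x\in X$. The other two punctures of $D_x$ lie in $Y\cup W$, and an odd number of its punctures lie in $\C'$. So $D_x$ has punctures $x,y,w$ with $y\in Y$ and $w\in W$. Lemma \ref{lem:parity} for the second structure gives $\pi(D_x)=\pi(D'_y)$, so $D'_y$ has the same punctures. The same argument applies with the structures exchanged. We may therefore write
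\[
X=\{x_1,\dots,x_n\},\qquad Y=\{y_1,\dots,y_n\},\qquad n\geq1,
\]
where $D_{x_i}$ and $D'_{y_i}$ both have punctures $x_i,y_i,w_i$ for some $w_i\in W$. After flyping the second structure as in Lemma \ref{lem:exchange}, we may assume that $D'_{y_i}=D_{x_i}$ for all $i$.

Now let $z\in Z$, and suppose $y_i$ punctures $D_z$. Then $D_z$ has two, and hence three, punctures in $\C'$. They are $z,y_i,y_j$ with $j\ne i$. Lemma \ref{lem:parity} for the second structure gives
\[
\pi(D'_z)=\pi(D_z)+\pi(D'_{y_i})+\pi(D'_{y_j})=z+x_i+x_j+w_i+w_j.
\]
Since $D'_z$ has only three punctures, $w_i=w_j$ and the punctures of $D'_z$ are $z,x_i,x_j$. By Lemma \ref{lem:Ndisk}, the painted edges $z,x_i,x_j$ form a $3$-edge cut of $\Gamma$. Two of its edges determine such a cut, so there is at most one such $z$ for each pair $\{i,j\}$. We call it $z_{ij}$. By symmetry, $z$ joins $y_i$ to $y_j$ in the first structure if and only if it joins $x_i$ to $x_j$ in the second.

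\smallskip
\textbf{Step 2: Each $y_i$ bounds a face.} Draw the diagram of the first structure with weights $0$ and $1$. By Step 1, the knot circle $y_i$ passes through no crossing circle twice, and shares at most one crossing circle with any other knot circle. Two closed curves in $\Stw$ cross an even number of times. So every $x_i$ and every $z_{ij}$ has weight $0$, and $y_i$ is a simple closed curve that crosses no other knot circle.

Record each crossing circle by a short segment joining its two strands. The segment $x_i$ lies on the side of $y_i$ that contains $w_i$. So does each segment $z_{ij}$, because the segment $x_j$ joins $y_j$ to $w_j=w_i$ without meeting $y_i$. The diagram is connected, so the other side of $y_i$ is empty. Thus $y_i$ runs around a face $A_i$ of $\Gamma$. The edges of $A_i$ alternate between those labelled $y_i$ and the painted edges $x_i$ and $z_{ij}$.

\smallskip
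\textbf{Step 3: There is nothing else in the diagram.} Let $B_i$ be the face across $x_i$ from $A_i$. The edge $z_{ij}$ separates $A_i$ from $A_j$, and the cut $\{z_{ij},x_i,x_j\}$ is dual to a $3$-cycle. Hence $B_i=B_j$ whenever $z_{ij}$ exists.

Let $I$ be the vertex set of a component of the graph on $\{1,\dots,n\}$ whose edges are the $z_{ij}$. For $i\in I$, the faces $B_i$ are all one face $B$, and the cusps $w_i$ are all one cusp $w$. The subgraph
\[
\Gamma_0=\bigcup_{i\in I}\partial A_i
\]
is connected. The only edges outside $\Gamma_0$ that touch it are the edges labelled $w$ at the ends of the $x_i$, $i\in I$. These edges lie on $\partial B$.

Suppose that deleting the vertices of $\Gamma_0$ from $\Gamma$ leaves a component $Q$. Since $\Gamma$ is $3$-connected, at least three edges join $Q$ to $\Gamma_0$. The edges $x_i$, $i\in I$, cut $\partial B$ into arcs, and each joining edge is the first or last edge of an arc. So $Q$ meets two different arcs. Take a path in $Q$ between them and close it up through the interior of $B$. This gives a simple closed curve that misses $\Gamma_0$ and has some $x_i$, $i\in I$, on each side. That contradicts the connectedness of $\Gamma_0$.

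So $\Gamma_0$ contains every vertex of $\Gamma$. It follows that $I=\{1,\dots,n\}$, that every crossing circle is an $x_i$ or a $z_{ij}$, and that $w$ is the only knot circle besides the $y_i$. Also $w$ runs around $B$. Thus all crossing circles are even and we have a signature link. The same holds for the second structure, with the $x_i$ and $y_i$ exchanged.

\smallskip
\textbf{Step 4: The two diagrams agree.} In the first diagram, take the disks bounded by $w$ and the $y_i$, together with the segments $x_i$. The complement of a regular neighborhood of their union is a disk $\Delta$. Each $y_i$ contributes one interval to $\partial\Delta$, and these intervals occur in the cyclic order in which $w$ meets the disks $D_{x_i}$. The segments $z_{ij}$ are disjoint arcs in $\Delta$, with at most one joining any two intervals. Disjointness forces the order of their endpoints in each interval. So the diagram is determined, up to a homeomorphism of $\Stw$, by the cyclic order and the set of pairs $\{i,j\}$ that occur.

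The pairs are the same in both structures by Step 1. The cyclic order is also the same, since it is the order of the parallel curves in which the disks $D_{x_i}=D'_{y_i}$ meet the cusp torus of $w$. Hence the two diagrams are isomorphic.
\end{proof}

\section{Complements determine FALs up to twisting}\label{sec:proofs}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:isom}]
Use the isometry to place both FAL structures on one manifold. If $R\ne R'$, apply Theorem \ref{thm:MRS}. If $R=R'$ and the crossing circles differ, apply Theorem \ref{thm:sig}. In an FAL, an even weight is zero, so these theorems give the listed exceptions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flype}]
The ``if'' directions were proved in Section \ref{sec:FALs}. For the converses, Proposition \ref{prop:two} lets us assume that both links have at least three crossing circles. Identify the complements by the isometry homotopic to the given homeomorphism.

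Part (b) follows from Theorem \ref{thm:MRS} if $R\ne R'$. If $R=R'$, it follows from Proposition \ref{prop:same} or Theorem \ref{thm:sig}.

In part (a) the homeomorphism comes from an isotopy. So the two links give the same pair $\pm(\mu,\lambda)$, and the same number $s$, on every cusp. There are two cases.

\underline{Case I}: $R=R'$. By Lemma \ref{lem:cusp}, the crossing circles of either link are the cusps on which $\delta=\lambda$. So the links have the same crossing circles, and \eqref{eq:s} shows that their weights agree. Proposition \ref{prop:same} now gives a flype equivalence from $(\Gamma,t)$ to $(\Gamma',t')$.

\underline{Case II}: $R\ne R'$. By Theorem \ref{thm:MRS}, both graphs are $\Pi_n$ or both are $\Omega_n$. Let $C'$ be a rung of $\Gamma'$. Its crossing disk lies in $R$, so $\lambda=\rho$ on this cusp. Hence $C'$ is a knot circle of the first link, and $\mu=\delta$ is perpendicular to $\lambda$. By \eqref{eq:s}, $t'(C')=0$. By symmetry, the rungs of $\Gamma$ have weight $0$ and are knot circles of the second link.

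On the cusp of the belt of $\Gamma'$, if there is one, we have $\delta=\delta'=\lambda$. So this cusp is a crossing circle of both links. It is therefore not a rung of $\Gamma$, and must be the belt of $\Gamma$. The two belts have equal weights by \eqref{eq:s}. Thus $(\Gamma,t)$ and $(\Gamma',t')$ are isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Reversing a half-twist does not change the complement. Conversely, let $\A=\A(\Gamma,t)$ and $\A'=\A(\Gamma',t')$ be FALs with homeomorphic complements. By Theorem \ref{thm:flype}(b), we can carry $t'$ along a sequence of flypes and isomorphisms to a weighting $t''$ of $\Gamma$ with $t''\equiv t \pmod 2$. Then $\A'$ is isotopic to $\A(\Gamma,t'')$. Both $t$ and $t''$ take values in $\{-1,0,1\}$, so they differ only in sign.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
By Theorem \ref{thm:main}, the FALs in question arise from the $2^k$ choices of sign for the half-twists. By Theorem \ref{thm:flype}(a), the sum of the weights is an isotopy invariant. It takes $k+1$ values on these choices, which gives both bounds. Mirroring negates the sum. If $k\ge2$, the sums $k$ and $k-2$ have different absolute values. If $k=1$, the two choices are mirror images.

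For $k\ge3$, let $n=k(k+1)/2$, and put half-twists on $k$ rungs of $\Pi_n$ whose successive distances around the prism are $1,2,\dots,k$. Since $n\geq 6$, the prism has no nontrivial $3$-edge cuts, and so no flypes. Its automorphisms act on the rungs as symmetries of an $n$-gon, and only the identity symmetry preserves the chosen set. So the $2^k$ links are distinct.
\end{proof}

\subsection{Highly twisted links}

Let $L(\Gamma,t)$ be the link obtained from $\A(\Gamma,t)$ by deleting the crossing circles. Every connected, prime, twist-reduced diagram with at least two twist regions has this form \cite{Pu}. The classification passes to these links when the weights are large. We recover the crossing circles as the shortest geodesics, an idea used in \cite{HMW} to study symmetries.

\begin{thm}\label{thm:filling}
For every $c$ there is an $N$ with the following property. Let $(\Gamma,t)$ and $(\Gamma',t')$ have at most $c$ painted edges, with all weights at least $N$ in absolute value. If there is an orientation-preserving homeomorphism from $\Sth\setminus L(\Gamma,t)$ to $\Sth\setminus L(\Gamma',t')$, then $(\Gamma,t)$ and $(\Gamma',t')$ are flype equivalent. In particular, the two links are isotopic.
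\end{thm}

\begin{proof}
The complement of $L(\Gamma,t)$ is the Dehn filling of $M(\Gamma,t)$ along the meridians of the crossing circles. Only finitely many manifolds with FAL structure occur here. By Lemma \ref{lem:cusp}, the filling slopes leave every finite set as $N$ grows. We apply Thurston's hyperbolic Dehn surgery theorem \cite[Chapter 5]{Th}. It gives an $\epsilon>0$ such that, for large $N$, the fillings are hyperbolic and their cores are exactly the primitive closed geodesics shorter than $\epsilon$.

By Mostow--Prasad rigidity, the given homeomorphism is homotopic to an isometry, which takes cores to cores. Removing the cores and applying rigidity again gives an orientation-preserving isometry $h\colon M(\Gamma,t)\to M(\Gamma',t')$. It takes crossing circles to crossing circles and preserves their meridians.

There are only finitely many isometries between the manifolds in our list. Also, only finitely many slopes on a torus meet each of two distinct slopes once. So after enlarging $N$, the map $h$ must preserve the longitudes of the crossing circles as well. By \eqref{eq:s} it then preserves their weights.

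If there are two crossing circles, the weights determine the weighted crushtacean. Otherwise, identify the two manifolds by $h$. If $R\neq R'$, then Theorem \ref{thm:MRS} gives a rung on which $\lambda=\rho$. This is impossible, since the rung is a crossing circle of both structures. So $R=R'$, and Proposition \ref{prop:same} completes the proof.
\end{proof}

The constant $N$ in Theorem \ref{thm:filling} depends on $c$, and we do not know whether a single constant works for all $c$.

\end{document}
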